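\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}_N}
\newcommand{\Hc}{\mathcal{H}(\rho)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OP}{O_{\PR}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\med}{median}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
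\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\title{Minimax estimation of the Hurst function of a Harmonizable Multifractional Stable Motion:\\ a parametric rate in uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multifractional Brownian Motion has two classical heavy-tailed extensions, a linear one and a harmonizable one. Ayache and Hamonier estimated the whole Hurst function of the first. For the second, whose increments are not ergodic even when the Hurst function is constant, no estimator seems to be known.

We observe one path of the harmonizable process at the times $k/N$ of $[0,1]$. The stability index $\al\in(0,2)$ is arbitrary and the scale is unknown. For Hurst functions of H\"older smoothness $\rho>1+2/\al$, we prove that the minimax rate in uniform norm on compact subintervals of $(0,1)$ is exactly
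\[
N^{-1/2}+\big(N^{2/\al}\log N\big)^{-\rho/(2\rho+1)}.
\]
Hence, if moreover $\rho\ge\al/(4-2\al)$, the entire function can be estimated as fast as a single real parameter, which never happens in the Gaussian case. The normalized error then converges in law to a Gaussian constant function. Under the usual weak condition $\rho>\sup H$, we obtain almost sure uniform convergence on $[0,1]$ at a polynomial rate. For a constant Hurst parameter, we obtain $\sqrt N$-asymptotically normal estimators of $H$ and $\al$.
\end{abstract}

\medskip
{\it Running head}: Minimax estimation of a harmonizable Hurst function

{\it AMS Subject Classification}: 60G22, 60G52, 62G05, 62C20, 62M15.

\section{Introduction}

The paths of Fractional Brownian Motion are equally rough at all times. Multifractional processes lift this restriction by turning the Hurst parameter into a function $H(\cdot)$. The two original constructions start from the moving average representation \cite{PLV} and from the harmonizable representation \cite{BJR}. The basic statistical question is how accurately the function $H(\cdot)$ can be recovered from the values of one path at the times $k/N$, $0\le k\le N$. In the Gaussian case this is well understood \cite{BS,SH,MW}. For a sufficiently smooth $H$ of H\"older order $\rho$, Shen and Hsing \cite{SH} obtained the optimal rate $(N\log^2N)^{-\rho/(2\rho+1)}$, which is always slower than $N^{-1/2}$.

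With a symmetric $\al$-stable (S$\al$S) noise, $\al<2$, the two constructions give different processes. For the Linear Multifractional Stable Motion, Ayache and Hamonier \cite{AH} built an estimator that converges uniformly and almost surely when $1<\al<2$ and $\rho>\sup H$. Dang \cite{Dang} obtained pointwise estimators for all $\al$. Both works average powers of discrete variations over time, and neither gives a lower bound.

The other process is the Harmonizable Multifractional Stable Motion (HMSM) of Dozzi and Shevchenko \cite{DS}. Its paths have been studied in detail \cite{DS,AL}, but we know of no estimator of its Hurst function. The obstacle is already present when $H$ is constant. The process is then the Harmonizable Fractional Stable Motion (HFSM) of \cite{CM}, whose increments are not ergodic, so that time averages have random limits \cite{BP}. For HFSM, Ayache \cite{A} obtained asymptotically normal estimators from wavelet-type transforms of the path on the whole real line. Hoang and Spodarev \cite{HS1,HS2} obtained consistent estimators from the periodogram peaks of a mollified path. Both methods start from integrals of the continuous-time path.

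The purpose of this article is to find the minimax rate of estimation of the Hurst function of HMSM. The source of the non-ergodicity turns out to help the statistician. A few frequencies of order $N$ carry very large amplitudes. They are present at all times, and each is modulated by the function $N^{-H(t)}$. They reveal $H$, up to an additive constant, much faster than any Gaussian experiment does. For smooth $H$, the one remaining constant is the hardest part of the problem.

We now define the model. Let $\al\in(0,2)$, and let $\Pi$ be a Poisson point process on $(0,\infty)\times\C$ with intensity $c_\al|z|^{-2-\al}\,d\xi\,dz$. Its points $(\xi,z)$ are called atoms, and $\xi$ is the frequency of the atom. For a complex function $f\in L^\al(0,\infty)$, set
\[
I(f)=\sum_{(\xi,z)\in\Pi}\re\big(zf(\xi)\big).
\]
This is the real part of the integral of $f$ against an isotropic S$\al$S random measure \cite[Chapter~6]{ST}. Given the frequencies and the moduli $|z|$, it is a convergent series of independent symmetric variables. The constant $c_\al$ is chosen so that $\E e^{iuI(f)}=\exp(-|u|^\al\|f\|_\al^\al)$. Thus $I(f)$ is S$\al$S with scale $\|f\|_\al$, and has finite moments of every order in $(-1,\al)$. Functions with disjoint supports give independent variables.

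\begin{Def}
The HMSM with Hurst function $H:[0,1]\to(0,1)$ and scale $\sigma>0$ is
\begin{equation}\label{model}
Y(t)=\sigma X(t,H(t)),\qquad X(t,v)=I\Big(\xi\mapsto\frac{e^{it\xi}-1}{\xi^{v+1/\al}}\Big).
\end{equation}
For fixed $v$, the process $X(\cdot,v)$ is an HFSM. It is $v$-self-similar and has stationary increments.
\end{Def}

Integrating over all real frequencies, as is often done, only multiplies $\sigma$ by $2^{1/\al}$. We observe $Y$ on $\T=\{0,1/N,\dots,1\}$.

The norm $\|f\|_{C^\rho}$ is the sum of the uniform norms of $f,\dots,f^{(k)}$ and of the H\"older constant of order $\rho-k$ of $f^{(k)}$, where $k$ is the largest integer smaller than $\rho$. We fix $0<\underline H<\overline H<1$ and $A>1$, and put
\[
\Hc=\big\{H:[0,1]\to[\underline H,\overline H]\ :\ \|H\|_{C^\rho}\le A\big\}.
\]
We also fix a compact interval $J\subset(0,1)$ with non-empty interior, and write $\|\cdot\|_J$ and $\|\cdot\|_\infty$ for the uniform norms on $J$ and on $[0,1]$. Constants $c,C$ may change from line to line. They, and the symbols $O$, $o$, $\OP$, are uniform in $H\in\Hc$ and $\sigma>0$, and $N$ is always large enough. Finally,
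\[
\jb{u}=1+|u|,\qquad |u|_n=\mathrm{dist}(u,2\pi n\Z),\qquad \wh F(u)=\int F(t)e^{iut}\,dt .
\]

\section{Statements of the main results and ideas of their proofs}\label{sec:main}

We begin with the estimation of a single value of $H$. Fix a smooth function $w_0\ge0$ with support in $J$ and integral $1$. For a real function $G$ on $J$ and $n\in\{N,N/2\}$, let
\begin{equation}\label{defU}
U_{n,j}=\frac1n\sum_{k\in\Z} w_0(k/n)\,n^{G(k/n)}\cos(kj/N)\,Y(k/n),\qquad j\in\mathcal J_N=\Z\cap[N,3N/2].
\end{equation}
Only observed values occur in these sums. With the notation $|x|^i=e^{i\log|x|}$, set
\begin{equation}\label{defT}
T_N(G)=\frac1{|\mathcal J_N|}\sum_{j\in\mathcal J_N}\Big|\frac{U_{N/2,j}}{U_{N,j}}\Big|^{i},\qquad
\Psi(v,\al)=\phi(\al)\,2^{i(v+1/\al)},\qquad \phi(\al)=\frac{2\tanh(\pi/2)}{\al\sinh(\pi/\al)}.
\end{equation}
Since $\phi'>0$, the map $\Psi$ is a diffeomorphism from $(0,1)\times(0,2)$ onto an open subset of $\C$. Whenever a formula defining an estimator makes no sense, the estimator is given an arbitrary fixed value.

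Our first result concerns HFSM.

\begin{Theo}\label{thm:const}
Let $H$ be constant and $\al\in(0,2)$. Then $\sqrt N\big(\Psi^{-1}(T_N(0))-(H,\al)\big)$ converges in law to a centered Gaussian vector.
\end{Theo}

Our second result applies the same statistic to short blocks of data, under the H\"older condition used in \cite{AH}. Let $N_1=\lceil N^\ga\rceil$. For $0\le k\le N-N_1$, compute $\Psi^{-1}(T_{N_1}(0))$ with $Y((k+l)/N)-Y(k/N)$ in place of $Y(l/N_1)$, and call the result $(\wt H_N(k/N),\wt\al_{N,k})$. Extend $\wt H_N$ to $[0,1]$ by linear interpolation, and by a constant after $1-N_1/N$.

\begin{Theo}\label{thm:rough}
Let $\al\in(0,2)$, $\overline H<\rho\le1$ and $0<\ga<(\rho-\overline H)/(2+1/\al)$. For every $H\in\Hc$, almost surely for all large $N$,
\begin{equation}\label{rough}
\|\wt H_N-H\|_\infty+|\wt\al_{N,0}-\al|\le CN^{-\ga/4}.
\end{equation}
The probability of \eqref{rough} tends to $1$ uniformly over $\Hc$.
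\end{Theo}

We turn to the optimal rate, and assume $\rho>1+2/\al$. We split $H$ into its \emph{level} $\mu(H)=\int w_0H$ and its \emph{shape} $H-\mu(H)$. Put
\begin{equation}\label{tuning}
\begin{gathered}
r_N=\big(N^{2/\al}\log N\big)^{-\frac{\rho}{2\rho+1}},\qquad K=\big\lfloor r_N^{-1/\rho}\big\rfloor,\\
h=N^{-\frac1{2+\al}},\qquad D=\big\lfloor N^{\frac1{\al(\rho+1)}}\big\rfloor .
\end{gathered}
\end{equation}
Note that $K\le1/h$ and $D\le 1/h$. We need three more smooth real functions:
\begin{itemize}
\item $w$ has compact support in $(0,1)$ and equals $1$ on $J$;
\item $\chi$ is even, is supported in $[-1,1]$ and equals $1$ near $0$;
\item $\psi$ has compact support in $(0,1)$, has integral $1$ and vanishing moments of orders $1,\dots,\lceil2\rho\rceil^2$, and satisfies $|\wh\psi|\ge1/2$ on $[-1,1]$ (which a dilation achieves).
\end{itemize}
For $t\in\T$, the short-time Fourier transform of the data is
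\begin{equation}\label{defW}
W_h(t,\la)=\frac1{Nh}\sum_{k\in\Z}\psi\Big(\frac{k}{Nh}\Big)e^{-i\la k/N}\,Y(t+k/N),
\end{equation}
where $\psi(u)$ is replaced by $\psi(-u)$ when $t>1-h$. For a function $F$ on $\T$ we write $\M[F]=\sum_{\T}w_0F\big/\sum_{\T}w_0$.

\begin{Def}\label{def:est}
Fix $\eta>0$, an odd integer $m$, and $0<\ka\le1/(2m+2)$.
\begin{enumerate}[(a)]
\item \emph{Peaks.} For $1\le\ell\le m$, let $B_\ell=[2\ell\ka N,(2\ell+1)\ka N]$. Let $\la_\ell$ maximize $|W_{\sqrt h}(0,\la)|$ over $\la\in B_\ell\cap h^{-1/2}\Z$.
\item \emph{Demodulation.} Write $W_h(t,\la_\ell)=\exp(L_\ell(t)+i\Theta_\ell(t))$, where $L_\ell,\Theta_\ell$ are real and the successive increments of $\Theta_\ell$ along $\T$ lie in $(-\pi,\pi]$. With $\bar t=\M[t]$, set
\[
\wh\xi_\ell=\frac{\M[(t-\bar t)\Theta_\ell]}{\M[(t-\bar t)^2]},\qquad F_\ell(t)=-\frac{L_\ell(t)-\M[L_\ell]}{\log\wh\xi_\ell}.
\]
\item \emph{Shape.} For integers $1\le d\le1/h$, set
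\[
\wh\theta_d=\med_{1\le\ell\le m}\ \frac2N\sum_{t\in\T}w(t)F_\ell(t)\sin(\pi dt),\qquad
\wh S_N(t)=\sum_{d=1}^K\chi(d/K)\,\wh\theta_d\sin(\pi dt).
\]
\item \emph{Level.} Let $\Upsilon$ be uniform on $[0,1]$ and independent of $Y$, and let $\Delta_d=d\,N^{\eta/2-1/\al}$. Set
\[
\wh G(t)=\sum_{d=1}^D\Delta_d\big\lfloor\wh\theta_d/\Delta_d+\Upsilon\big\rfloor\sin(\pi dt),\qquad(\wh\mu_N,\wh\al_N)=\Psi^{-1}\big(T_N(\wh G)\big).
\]
\end{enumerate}
The estimator of the Hurst function is $\wh H_N=\wh\mu_N+\wh S_N$.
\end{Def}

The next two theorems are the central results of the article.

\begin{Theo}\label{thm:upper}
Let $\al\in(0,2)$, $\rho>1+2/\al$ and $\ep\in(0,1)$. One can choose $\eta$, $m$, $\ka$ and $C$ so that the following holds.
\begin{enumerate}[(i)]
\item For all large $N$, all $H\in\Hc$ and all $\sigma>0$, with probability at least $1-\ep$,
\[
\big\|\wh S_N-(H-\mu(H))\big\|_J\le Cr_N\qquad\text{and}\qquad|\wh\mu_N-\mu(H)|+|\wh\al_N-\al|\le CN^{-1/2}.
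\]
\item Suppose also that $\rho\ge\al/(4-2\al)$, and let $\ep=\ep_N$ tend to $0$ slowly enough. For each $H\in\Hc$, the pair $\sqrt N(\wh H_N-H,\wh\al_N-\al)$ converges in law in $C(J)\times\R$ to $(Z_1\one_J,Z_2)$, where $(Z_1,Z_2)$ is a centered Gaussian vector.
\item Suppose also that $\rho>1/(2-\al)$. Compute $F_1$ by (a) and (b) with $h=N^{-1/(1+\al\rho)}$, and interpolate it linearly. Then $\|\wh\mu_N+F_1-H\|_\infty\le CN^{-1/2}$ with probability at least $1-\ep$, uniformly as in (i).
\end{enumerate}
\end{Theo}

In the lower bounds, the infima run over all estimators, which may be randomized and may depend on $\al$.

\begin{Theo}\label{thm:lower}
Let $\al\in(0,2)$ and $\rho>\overline H+1/\al-1/2$. There is $c>0$ such that, for all large $N$,
\begin{align}
\inf_{\check H}\ \sup_{H\in\Hc,\ \sigma=1}\PR\big(\|\check H-H\|_J\ge c\,r_N\big)&\ge\tfrac13,\label{low1}\\
\inf_{\check H}\ \sup_{H\in\Hc\ \mathrm{constant},\ \sigma\in[1,2]}\PR\big(|\check H-H|\ge c\,N^{-1/2}\big)&\ge\tfrac13.\label{low2}
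\end{align}
The bound \eqref{low1} also holds when the function to be estimated is $H-\mu(H)$.
\end{Theo}

Together, they give the following.

\begin{Cor}\label{cor:minimax}
Let $\al\in(0,2)$ and $\rho>1+2/\al$, with $\sigma$ unknown. For the loss $\|\cdot\|_J$, the minimax rate in probability over $\Hc$ is $r_N$ for the shape, and
\[
N^{-1/2}+\big(N^{2/\al}\log N\big)^{-\rho/(2\rho+1)}
\]
for the Hurst function. The latter is of order $N^{-1/2}$ if and only if $\rho\ge\al/(4-2\al)$. This is automatic when $\al\le\sqrt{8/3}$.
\end{Cor}

For example, if $\al=3/2$ and $H$ is of class $C^3$, the whole function is estimated at the rate $N^{-1/2}$, uniformly on $[0,1]$. If $\al=1.9$ and $\rho=3$, the optimal exponent is about $0.451$, against $3/7\approx0.429$ in the Gaussian case. By \eqref{low2}, the rate for $H$ in Theorem~\ref{thm:const} is optimal too.

The proofs rest on four ideas.
\begin{enumerate}
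\item The strategy of \cite{AH} is to write variations as independent variables plus small remainders. For HMSM this fails in time, but it works in frequency (Lemma~\ref{lem:key}). Averaging over frequencies for harmonizable stable processes goes back to Masry and Cambanis \cite{MC}, and independence across frequencies is also the basis of \cite{A}.
\item The largest atom of a band $B_\ell$ exceeds a typical Fourier coefficient by a factor $N^{1/\al}$. It is located by a periodogram peak, as in \cite{HS1}. Complex demodulation \cite{BGT} at this peak gives each Fourier coefficient of the shape with a stable error of size $N^{-1/\al}/\log N$. These errors have infinite variance. A median over $m$ peaks gives them enough moments to add up like Gaussian errors, which produces the rate $r_N$.
\item Multiplication by $n^{G}$, with $G$ close to the shape, removes the modulation, so that about $N$ weakly dependent coefficients inform on the level. The random rounding in (d) makes $\wh G$ equal, with high probability, to a function that does not depend on the data. This is a form of Le Cam's discretization of preliminary estimators; randomly shifted grids are used in a similar way in \cite{ILPS}.
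\item For the lower bounds, we condition on a LePage representation, which makes the observations Gaussian. Their spectral measure is then purely atomic. We control the inverse covariance matrix, without logarithmic loss, by an irregular sampling inequality with a random weight (Lemma~\ref{lem:inv}).
\end{enumerate}

\begin{Rem}
The estimators are scale invariant, so we take $\sigma=1$ in the proofs of the upper bounds. Replacing $\wh\mu_N$ and $\wh\al_N$ by their medians with respect to $\Upsilon$ removes the randomization from Theorem~\ref{thm:upper}(i), and at most doubles each error probability.
\end{Rem}

\begin{Rem}
The index $\al$ enters Definition~\ref{def:est} only through the tuning. For Theorem~\ref{thm:upper}(i) it is enough to know a compact interval of $(0,2)$ which contains $\al$ and on which $\rho>1+2/\al$. Indeed, the choices of $\eta,m,\ka$ made below can be made once for such an interval. The estimator $\wt\al_{N,0}$, rounded to the nearest multiple of $1/\log N$, takes with probability tending to $1$ one of two deterministic values within $1/\log N$ of $\al$. Using either value changes $h$, $K$, $D$ and $\Delta_d$ by bounded factors, which does not affect the proofs.
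\end{Rem}

\begin{Rem}
We do not determine the optimal rate when $\rho\le1+2/\al$, nor at the endpoints of $[0,1]$ when $\rho\le1/(2-\al)$. Definition~\ref{def:est} uses the constancy of $\sigma$ in an essential way.
\end{Rem}

Section~\ref{sec:key} contains the common tools. The three sections after it contain the proofs of the theorems.

\section{The keystone, in the frequency domain}\label{sec:key}

The following lemma serves for both the level and the shape. In the applications, $\Pi_k$ is the restriction of $\Pi$ to a set of frequencies. The proof is a standard blocking argument.

\begin{Lem}\label{lem:key}
For each $\be>1$ there are $\be'>1$ and $q=q(\be)>2$ with the following property. Let $(\Pi_k)_{k\in\Z}$ be independent random elements, and let $X_j$ be real random variables indexed by $n$ consecutive integers. Suppose that for every integer $r\ge1$ there is a function $X_{j,r}$ of $(\Pi_k)_{|k-j|\le r}$ such that
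\begin{equation}\label{ned}
\E|X_j|^q+\E|X_{j,r}|^q\le C_0,\qquad\E\min(1,|X_j-X_{j,r}|)\le C_0r^{-\be}.
\end{equation}
Then, with constants depending only on $\be$ and $C_0$:
\begin{enumerate}[(i)]
\item $|\Cov(X_j,X_k)|\le C\jb{j-k}^{-\be'}$.
\item The maximum of $|\sum_jb_j(X_j-\E X_j)|$, over a given family of at most $n^2$ sequences with $|b_j|\le1$, is $\OP(\sqrt{n\log n})$.
\item If $n^{-1}\Var(\sum_jX_j)\to v$ along a triangular array, then $n^{-1/2}\sum_j(X_j-\E X_j)$ converges in law to $\mathcal N(0,v)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $\be'\in(1,\be)$, $\zeta\in(1/(2\be'),1/2)$ and $\zeta'=(1/2-\zeta)/3$. Take $q$ so large that $\be(1-2/q)\ge\be'$ and $\zeta'(q-2)\ge2\be'$, and let $q'$ be the conjugate exponent. For $V=X_j-X_{j,r}$, H\"older's inequality gives
\[
\E|V|^{q'}\le\E\min(1,|V|)+C\,\PR(|V|>1)^{1-q'/q},
\]
so that $\|V\|_{L^{q'}}\le Cr^{-\be'}$. If $r=\lfloor|j-k|/3\rfloor\ge1$, then $X_{j,r}$ and $X_{k,r}$ are independent. Another use of H\"older's inequality proves (i).

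Let $R=\lceil n^\zeta\rceil$ and $\bar X_j=X_{j,R}\one_{\{|X_{j,R}|\le n^{\zeta'}\}}$. Since $\E|X_{j,R}-\bar X_j|^2\le Cn^{-2\be'}$, we have $\|X_j-\bar X_j\|_{L^{q'}}\le CR^{-\be'}$. Hence $\E\sum_j|X_j-\bar X_j|=o(\sqrt n)$, and it suffices to consider the $2R$-dependent variables $\bar X_j$. Their covariances differ from those of the $X_j$ by at most $CR^{-\be'}$, and vanish when $|j-k|>2R$. So they also satisfy (i), and the variances of the two sums differ by $O(nR^{1-\be'})=o(n)$.

Cut the indices into blocks of length $2R$. The weighted sums over the even blocks are independent, are bounded by $Cn^{1/2-2\zeta'}$, and have total variance at most $Cn$. The same is true for the odd blocks. Bernstein's inequality and a union bound give (ii). For (iii), use blocks of length $\lceil Rn^{\zeta'}\rceil$ separated by gaps of length $2R$. The gaps contribute a variance $o(n)$. The block sums are independent and bounded by $Cn^{1/2-\zeta'}$, so Lindeberg's theorem applies.
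\end{proof}

We also need a maximal inequality and an aliasing formula. For $0\le F\in L^\al$, let
\[
S(F)=\Big(\sum_{(\xi,z)\in\Pi}|z|^2F(\xi)^2\Big)^{1/2}.
\]

\begin{Lem}\label{lem:max}
The variable $S(F)$ is almost surely finite and has the law of $\|F\|_\al S(\one_{[0,1]})$. The probability $\PR(\max_{k\le n}|I(f_k)|>xS(F))$ is at most $2ne^{-x^2/2}$ if $\max_k|f_k|\le F$, and at most $x^{-2}$ if $\sum_k|f_k|^2\le F^2$.
\end{Lem}

\begin{proof}
The points $|z|F(\xi)$ form a Poisson process, with on average $C\|F\|_\al^\al x^{-\al}$ points above $x$. This gives the first assertion. For the second, condition on the frequencies and the moduli, and apply the inequalities of Hoeffding and Chebyshev.
\end{proof}

If each atom contributes $zf^+(\xi)+\bar zf^-(\xi)$ to a complex random variable, then the real and imaginary parts of this variable have the form $I(f)$ with $|f|\le|f^+|+|f^-|$. So the lemma also applies to such variables.

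For a continuous function $F$ supported in $[-1,1]$, let $\|F\|_{(s)}=\sup_u\jb u^s|\wh F(u)|$. Recall that $\|F\|_{(s)}\le C\|F\|_{C^s}$.

\begin{Lem}\label{lem:alias}
Let $s>1$, let $n\ge1$ be real, and let $u'\in[-\pi n,\pi n]$ be congruent to $u$ modulo $2\pi n$. Then
\[
\frac1n\sum_{k\in\Z}F(k/n)e^{iuk/n}=\wh F(u')+O\big(\|F\|_{(s)}n^{-s}\big)=O\big(\|F\|_{(s)}\jb{|u|_n}^{-s}\big).
\]
\end{Lem}

\begin{proof}
By the Poisson summation formula, the left-hand side is $\sum_{l\in\Z}\wh F(u'+2\pi nl)$.
\end{proof}

Finally, fix $0<\vartheta<\min(\underline H,1-\overline H)$, and let
\[
\Xi(\xi)=\xi^{-1/\al}\min(\xi^\vartheta,\xi^{-\vartheta}).
\]
This function belongs to $L^\al(0,\infty)$. Differentiating $\xi^{-H(t)}$ in $t$ only produces powers of $\log\xi$. Hence, for any fixed $c>0$,
\begin{equation}\label{env}
\|\xi^{-H-1/\al}\|_{C^\rho}\le C\,\Xi(\xi)\ \ (\xi\ge c),\qquad
\|(e^{i\xi\cdot}-1)\xi^{-H-1/\al}\|_{C^\rho}\le C\,\Xi(\xi)\ \ (\xi\le1).
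\end{equation}
When $\rho>1+2/\al$, we fix $s\in(1+2/\al,\rho)$ and $p<\min(\al,1)$ such that
\begin{equation}\label{sp}
p>\al/2\qquad\text{and}\qquad\be:=p(s-1/\al)>1.
\end{equation}
This is possible because $\min(\al,1)(1+1/\al)>1$.

\section{Proofs of Theorems~\ref{thm:const} and~\ref{thm:rough}}\label{sec:level}

We study $T_N(G)$ in the generality needed later for Theorem~\ref{thm:upper}.

\begin{Prop}\label{prop:level}
Let $\rho>1+2/\al$, and let $\eta>0$ be small enough. Let $H\in\Hc$ and $\mu=\mu(H)$. Let $G=G_N$ be deterministic and such that $G=H-\mu+\de$ on $J$, where
\begin{equation}\label{delta}
\de(t)=\sum_{d\ge1}\de_d\sin(\pi dt),\qquad|\de_d|\le N^\eta\min\big(d\,N^{-1/\al},d^{-\rho}\big).
\end{equation}
Then $\sqrt N\,(T_N(G)-\Psi(\mu,\al))=\OP(1)$, uniformly in $H$ and $G$. For fixed $H$, this variable converges in law to a centered Gaussian variable in $\C$, whose law does not depend on the sequence $(G_N)$.
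\end{Prop}

Theorem~\ref{thm:const} is the case $G=\de=0$, combined with the delta method.

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Throughout, $n\in\{N,N/2\}$.

\emph{Step 1: the factor $n^\de$.} For a $2$-periodic function $g=\sum_{d\in\Z}g_de^{i\pi dt}$, let $[g]_s=\sup_d\jb d^s|g_d|$. We have $[gg']_s\le C[g]_s[g']_s$. By \eqref{delta}, $[\de]_s\le CN^\eta D^{s-\rho}$, which is $o(1/\log N)$ for small $\eta$. The exponential series then gives $n^\de-1=\de g$ with $[g]_s\le C\log N$. Since $s>2$ and $\jb{d'}\le\jb d\jb{d-d'}$, the $d$-th coefficient of $n^\de-1$ is at most $C\min(N^{2\eta-1/\al}\jb d,\jb d^{-s})$. One more convolution shows that, for $F$ supported in $J$,
\begin{equation}\label{mult}
\|Fn^\de\|_{(s)}\le C\|F\|_{(s)},\qquad\big|\wh{Fn^\de}(u)-\wh F(u)\big|\le CN^{2\eta}\|F\|_{(s)}\,b(u),
\end{equation}
where $b(u)=\min(\jb uN^{-1/\al},\jb u^{-s})$.

\emph{Step 2: the kernels.} By \eqref{model} and \eqref{defU}, $n^{\mu+1/\al}U_{n,j}=I(f_{n,j})$, where
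\[
f_{n,j}(\xi)=\frac1n\sum_k\big(w_0\,n^\de\,(\xi/n)^{-H-1/\al}\big)(k/n)\ (e^{ik\xi/n}-1)\cos(kj/N).
\]
Let $\omega_n(\xi)=|\xi/n|_1\in[0,\pi]$ be the aliased frequency. Put
\[
E_{n,j}(r)=\big\{\xi>0:|N\omega_n(\xi)-j|<\min(r,N/10)\big\},\qquad E_{n,j}=E_{n,j}(N).
\]
On $E_{n,j}$ we have $\omega_n\in[0.9,1.6]$. If $\omega_N(\xi)\in[0.9,1.6]$, then $\omega_{N/2}(\xi)\ge1.8$. So $E_{N,j}$ and $E_{N/2,j'}$ are disjoint for all $j,j'$.

Outside $E_{n,j}$, we use Lemma~\ref{lem:alias}, \eqref{env}, \eqref{mult} and $\|n^H\|_{C^\rho}\le Cn$. They give $|f_{n,j}|\le Cn^{1+1/\al-s}\,\Xi$. Thus
\begin{equation}\label{far}
\|f_{n,j}\one_{E_{n,j}^c}\|_\al\le CN^{1+1/\al-s}\le CN^{-1/\al}.
\end{equation}
A point of $E_{n,j}$ has the form $\xi=nx+u$, where $|u|<n/10$ and $x$ belongs to the set $\mathcal X_j=(0,\infty)\cap(\pm j/N+2\pi\Z)$. Let
\[
\Phi(y,u)=\frac12\int w_0(t)\,y^{-H(t)-1/\al}e^{iut}\,dt.
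\]
Expand the cosine in $f_{n,j}$. Exactly one exponential has a frequency congruent to $u$ modulo $2\pi n$, and the other frequencies are at distance at least $n$ from $2\pi n\Z$. Since $n^{-s}\le Cb(u)$, Lemma~\ref{lem:alias} and \eqref{mult} give
\begin{gather}
|f_{n,j}(nx+u)|+|\Phi(x+u/n,u)|\le C\,\Xi(x)\jb u^{-s},\label{near1}\\
|f_{n,j}(nx+u)-\Phi(x+u/n,u)|\le CN^{2\eta}\,\Xi(x)\,b(u).\label{near2}
\end{gather}
Note that $\sum_{x\in\mathcal X_j}\Xi(x)^\al\le C$. Also $\int|\Phi(j/N,u)|^2du\ge c$, by Plancherel's theorem. Therefore, for some fixed $r_0$ and all $r\ge r_0$,
\begin{equation}\label{scales}
\|f_{n,j}\one_{E_{n,j}(r)}\|_\al\ge c,\qquad\|f_{n,j}\one_{E_{n,j}\setminus E_{n,j}(r)}\|_\al\le Cr^{1/\al-s}.
\end{equation}

\emph{Step 3: the fluctuations.} Let
\[
V_{n,j,r}=I(f_{n,j}\one_{E_{n,j}(r)}),\qquad X_{j,r}=|V_{N/2,j,r}/V_{N,j,r}|^i,\qquad X_j=X_{j,N}.
\]
We use the elementary inequality
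\begin{equation}\label{elem}
\big||x+y|^i-|x|^i\big|\le4\min(1,|y/x|).
\end{equation}
If $x$ and $y$ are independent S$\al$S variables with scales $a$ and $a'$, the right-hand side has mean at most $4\,\E|y|^p\,\E|x|^{-p}=C(a'/a)^p$. By \eqref{far}, \eqref{scales} and \eqref{sp}, it follows that
\begin{equation}\label{Tapprox}
\E\Big|T_N(G)-\frac{2^{i(\mu+1/\al)}}{|\mathcal J_N|}\sum_jX_j\Big|\le CN^{-p/\al}=o(N^{-1/2}),\qquad\E|X_j-X_{j,r}|\le Cr^{-\be}.
\end{equation}
Let $\Pi_k$ consist of the atoms for which $\omega_n(\xi)\in[0.9,1.6]$ and $\lfloor N\omega_n(\xi)\rfloor=k$, for one of the two values of $n$. These sets of frequencies are disjoint. So Lemma~\ref{lem:key} applies to every real linear form of $X_j$, and the average of the $X_j$ has variance $O(1/N)$.

Now fix $H$ and $l\in\Z$, and let $j/N$ converge. By \eqref{near1}, \eqref{near2} and dominated convergence, the characteristic function of $(V_{n,j,N},V_{n,j+l,N})$ converges. Its limit is expressed through the functions $\Phi(x,u)$ and $\Phi(x,u\mp ln/N)$, and does not involve $\de$. The two values of $n$ give independent vectors, so the bounded pair $(X_j,X_{j+l})$ converges in law. By Lemma~\ref{lem:key}(i) and dominated convergence, the covariance matrix of $N^{-1/2}\sum_jX_j$ converges. Lemma~\ref{lem:key}(iii) then gives asymptotic normality of the centered sum.

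\emph{Step 4: the mean.} If $V$ is S$\al$S with scale $1$ and $-1<\re a<\al$, then
\[
\E|V|^a=\frac{2^a\,\Gamma((1+a)/2)\,\Gamma(1-a/\al)}{\sqrt\pi\,\Gamma(1-a/2)}.
\]
This classical formula and the reflection formula for $\Gamma$ give $\big|\E|V|^i\big|^2=\phi(\al)$. Hence $\E X_j=\phi(\al)(Q_{N/2,j}/Q_{N,j})^{i/\al}$, where $Q_{n,j}=\|f_{n,j}\one_{E_{n,j}}\|_\al^\al\ge c$. It remains to prove that
\begin{equation}\label{bias}
\frac1N\sum_{j\in\mathcal J_N}\Big|Q_{n,j}-\sum_{x\in\mathcal X_j}\int_\R|\Phi(x,u)|^\al du\Big|=o(N^{-1/2}),
\end{equation}
because the second term does not depend on $n$.

First we replace $f_{n,j}(nx+u)$ by $\Phi(x+u/n,u)$ in $Q_{n,j}$. We use \eqref{near1}, \eqref{near2} and the inequality $||x+y|^\al-|x|^\al|\le C(|y|^\al+\one_{\al>1}|x|^{\al-1}|y|)$. The error is at most
\[
CN^{4\eta}\int\big(b(u)^\al+\one_{\al>1}\jb u^{-s(\al-1)}b(u)\big)du\le CN^{4\eta}\Big(N^{-\frac1\al}\log N+N^{-\frac{\al s-1}{\al(s+1)}}\Big),
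\]
as one sees by splitting the integral at $|u|=N^{1/(\al(s+1))}$. Both exponents exceed $1/2$, since $\al<2$ and $s>1+2/\al$. So the error is $o(N^{-1/2})$ for small $\eta$.

Next we replace $x+u/n$ by $x$. Let $\mathcal I\subset(0,\infty)$ be one of the intervals $\pm[0.9,1.6]+2\pi l$, and let $x\in\mathcal I$. We claim that
\begin{equation}\label{tv}
\text{the total variation of $|\Phi(\cdot,u)|^\al$ on $\mathcal I$ is at most }C\,\Xi(x)^\al\jb u^{-\al s}.
\end{equation}
Indeed, $|\Phi(\cdot,u)|^2$ extends holomorphically to the complex $\frac12$-neighborhood of $\mathcal I$. It is bounded there by $a_1^2$, where $a_1=C\,\Xi(x)\jb u^{-s}$. Let $a_0^2$ be its maximum on $\mathcal I$; we may assume $a_0>0$. Map the neighborhood conformally onto a disc centered at the maximum point. Jensen's formula shows that, for $0<v<1$, the value $va_0^2$ is taken at most $C\log(2a_1^2/((1-v)a_0^2))$ times on $\mathcal I$. Integrating this number against $a_0^\al\,d(v^{\al/2})$ bounds the total variation by $Ca_0^\al(1+\log(a_1/a_0))\le Ca_1^\al$. This proves \eqref{tv}.

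As $j$ varies, the points of $\mathcal X_j\cap\mathcal I$ have spacing $1/N$. A point of $\mathcal I$ therefore lies between $x$ and $x+u/n$ for at most $C\jb u$ values of $j$. By \eqref{tv}, the second replacement costs at most $CN^{-1}\int\jb u^{1-\al s}du\le C/N$ in \eqref{bias}. Finally, the range $|u|\ge n/10$ contributes $O(N^{1-\al s})=O(1/N)$. This proves \eqref{bias}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Consider first an HFSM with parameter $v\in[\underline H,\overline H]$ and sample size $N_1$, in the notation of the previous proof. We claim that, for each $a>0$, the following holds with probability at least $1-C_aN_1^{-a}$:
\begin{equation}\label{robust}
\begin{gathered}
\text{if each $I(f_{n,j})$ is changed by at most $1/N_1$,}\\
\text{the statistic $T_{N_1}(0)$ stays within $CN_1^{-1/4}$ of $\Psi(v,\al)$.}
\end{gathered}
\end{equation}
Since $H$ is constant, $s$ may be taken as large as we wish. Let $R=\lceil N_1^{1/4}\rceil$. By \eqref{far} and \eqref{scales}, with the required probability $|I(f_{n,j})-V_{n,j,R}|\le1/N_1$ for all $n,j$. By \eqref{elem}, the modified statistic then differs from the average of $2^{i(v+1/\al)}X_{j,R}$ by at most the average of
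\[
X_j'=C\sum_n\min\big(1,(N_1|V_{n,j,R}|)^{-1}\big).
\]
We have $\E X_j'\le CN_1^{-1/2}$. By \eqref{Tapprox} and Step 4, the average of the $\E X_{j,R}$ is $\phi(\al)+O(N_1^{-1/2})$. The sequences $(X_{j,R})$ and $(X'_j)$ are bounded, and are independent along each residue class modulo $2R+1$. By Hoeffding's inequality, their averages are within $N_1^{-1/4}$ of their means, except with probability $CR\exp(-cN_1^{1/4})$. This proves \eqref{robust}.

Now let $H\in\Hc$, $t=k/N$, $t'=(k+l)/N$ with $0\le l\le N_1$, and $v=H(t)$. Write
\[
Y(t')-Y(t)=\big(X(t',v)-X(t,v)\big)+\big(X(t',H(t'))-X(t',v)\big).
\]
As a process in $l$, the first term has the law of $(N_1/N)^vX(l/N_1,v)$. Taking $a$ large, we see that \eqref{robust} holds for all these processes at once, except with probability $O(N^{-2})$. The second term is $I(f)$ with $|f|\le C(N_1/N)^\rho\,\Xi$. By Lemma~\ref{lem:max}, except with probability $O(N^{-2})$, all such terms are at most $CS(\Xi)\sqrt{\log N}(N_1/N)^\rho$. They then change each normalized coefficient $I(f_{n,j})$ by at most
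\[
CS(\Xi)\sqrt{\log N}\,N^{\overline H-\rho}N_1^{1+1/\al}.
\]
By the choice of $\ga$, this is $S(\Xi)\,o(1/N_1)$, and the finite variable $S(\Xi)$ depends neither on $N$ nor on $H$. The map $\Psi^{-1}$ is locally Lipschitz, and the interpolation error is $O((N_1/N)^\rho)=O(1/N_1)$. The statement in probability follows, and the Borel--Cantelli lemma gives the almost sure one.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:shape}

Let $\theta=w\cdot(H-\mu(H))$. Its odd $2$-periodic extension is bounded in $C^\rho$. So $\theta=\sum_{d\ge1}\theta_d\sin(\pi dt)$, with
\begin{equation}\label{jackson}
|\theta_d|\le Cd^{-\rho},\qquad\Big\|\theta-\sum_d\chi(d/K)\theta_d\sin(\pi d\,\cdot)\Big\|_\infty\le CK^{-\rho}.
\end{equation}
The second bound holds because the sum is a convolution of $\theta$ with a dilated Schwartz function of integral $1$, all of whose other moments vanish. The main part of the work is the following result.

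\begin{Prop}\label{prop:shape}
Let $\eta,\ep>0$. If $m$ is large enough, and then $\ka$ is small enough, there is $C$ such that, with probability at least $1-\ep$,
\[
\max_{d\le D}|\wh\theta_d-\theta_d|\le N^{\eta/4-1/\al}\qquad\text{and}\qquad\|\wh S_N-\theta\|_\infty\le Cr_N.
\]
\end{Prop}

We prepare its proof with three lemmas. In the first two we allow $h=N^{-\ga}$ with any $0<\ga\le1/(2+\al)$, in view of part (iii) of the theorem. Let
\[
B_\ell^+=\big[(2\ell-\tfrac12)\ka N,(2\ell+\tfrac32)\ka N\big),\qquad\B_\ell=\{\xi>0:|\xi|_N\in B_\ell^+\}.
\]
The sets $\B_\ell$ are disjoint, and $\B_\ell\setminus B_\ell^+\subset[N,\infty)$. For $h_1\in\{h,\sqrt h\}$, put
\[
a_t(\xi,v)=\frac1{Nh_1}\sum_k\psi\Big(\frac k{Nh_1}\Big)e^{ivk/N}\xi^{-H(t+k/N)-1/\al}.
\]
The contribution of an atom $(\xi,z)$ to $W_{h_1}(t,\la)$ is
\begin{equation}\label{atom}
\tfrac12ze^{it\xi}a_t(\xi,\xi-\la)+\tfrac12\bar ze^{-it\xi}a_t(\xi,-\xi-\la)-\re(z)\,a_t(\xi,-\la).
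\end{equation}
Lemma~\ref{lem:alias} with $n=Nh_1$, together with \eqref{env}, gives
\begin{align}
|a_t(\xi,v)|&\le C\,\Xi(\xi)\jb{h_1|v|_N}^{-\rho}&&(\xi\ge1),\label{a1}\\
(\ka N)^{H(t)+1/\al}|a_t(\xi,v)|&\le C\,\Xi\big(\xi/(\ka N)\big)\jb{h_1|v|_N}^{-\rho}&&(\xi\ge\ka N).\label{a2}
\end{align}
For \eqref{a2} we used that $u\mapsto(\ka N)^{H(t)-H(t+h_1u)}$ is bounded in $C^\rho$, since $h_1\log N\to0$. The constant in \eqref{a2} does not depend on $\ka$.

Let $\la\in B_\ell$. If $\xi\notin\B_\ell$, then $|\pm\xi-\la|_N\ge\ka N/2$, and \eqref{atom} is $O(|z|\,\Xi(\xi)(Nh_1)^{-\rho})$. For $\xi\ge1$ this is \eqref{a1}; for $\xi<1$ it follows from the second bound in \eqref{env}. The same estimate holds for the third term of \eqref{atom} when $\xi\in\B_\ell$. By Lemma~\ref{lem:max}, the sum of all these terms is
\begin{equation}\label{leak}
\OP\big(\sqrt{\log N}\,(Nh_1)^{-\rho}\big)=N^{-H(t)}\,\OP\big(N(Nh_1)^{-\rho}\big),
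\end{equation}
uniformly in $t\in\T$ and $\la\in B_\ell\cap h^{-1/2}\Z$. Since $\rho>1+2/\al$, we have $N(Nh_1)^{-\rho}=o(N^{-1/\al})$.

The \emph{size} of an atom is $|z|(\ka N)^{-1/\al}$. Given $\tau>0$, an atom is \emph{big} if its frequency is in $\bigcup_\ell B_\ell^+$ and its size exceeds $\tau$. In the coordinates $(\xi/(\ka N),\text{size})$, the law of $\Pi$ depends neither on $N$ nor on $\ka$.

\begin{Lem}\label{lem:detect}
Given $m$ and $\ep>0$, there are $\tau,\ka,C_1>0$ such that the following holds with probability at least $1-\ep$. There are at most $C_1$ big atoms, their sizes are at most $C_1$, and their frequencies are at least $N/C_1$ apart. For each $\ell$, some big atom $(\xi_\ell,z_\ell)$ satisfies $|\xi_\ell-\la_\ell|\le C_1h^{-1/2}$.
\end{Lem}

\begin{proof}
Take $h_1=\sqrt h$, and consider $W'(\la)=(\ka N)^{H(0)}W_{h_1}(0,\la)$ on the grid $B_\ell\cap h_1^{-1}\Z$. Choose $y_0>0$ so that, with probability at least $1-\ep/3$, every $B_\ell$ contains the frequency of an atom of size greater than $y_0$. For such an atom, take a grid point with $h_1|\xi-\la|\le1$. Then
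\[
a_0(\xi,\xi-\la)=\xi^{-H(0)-1/\al}\big(\wh\psi(h_1(\xi-\la))+o(1)\big).
\]
So the first term of \eqref{atom} contributes at least $4c_0$ in modulus to $W'(\la)$, where $c_0>0$ depends neither on $\tau$ nor on $\ka$.

We now bound the first two terms of \eqref{atom} for the atoms with $\xi\in\B_\ell$ that are not big. We use \eqref{a2} and $\sum_\la\jb{h_1|\pm\xi-\la|_N}^{-2\rho}\le C$. The contribution of the atoms with $\xi\in B_\ell^+$ and size at most $\tau$ is centered, and the sum over $\la$ of its variances is at most $C\int_0^\tau y^{1-\al}dy=C\tau^{2-\al}$. To the atoms with $\xi\ge N$ we apply the last bound of Lemma~\ref{lem:max}, with
\[
F(\xi)=C(\ka N)^{-1/\al}\,\Xi\big(\xi/(\ka N)\big)\one_{\xi\ge N},\qquad\|F\|_\al=C\ka^\vartheta.
\]
Choose $\tau<y_0$ and $\ka$ small. In view of \eqref{leak}, with probability at least $1-\ep/3$, everything except the first two terms of the big atoms of $B_\ell^+$ contributes at most $c_0$ to $|W'(\la)|$, for all $\ell$ and $\la$.

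The big atoms form a finite Poisson process with a fixed law in the rescaled coordinates. So the three bounds on their number, sizes and separation hold with probability at least $1-\ep/3$, for some constant. On the intersection of the three events, $\max_\la|W'(\la)|\ge3c_0-o(1)$ in every band. On the other hand, if $\la$ is farther than $C_1/h_1$ from all big atoms, then $|W'(\la)|\le c_0+CC_1^{-\rho}\le2c_0$ for large $C_1$. Such a point cannot be the maximizer.
\end{proof}

\begin{Rem}\label{rem:aux}
Condition on the big atoms, and suppose that they satisfy the bounds of Lemma~\ref{lem:detect}. The lemma leaves a bounded number of possibilities for $(\la_\ell,\xi_\ell,z_\ell)_{\ell\le m}$. The other atoms have the law of $\Pi$ conditioned to have no big atom, and this last event has a positive probability independent of $N$. It therefore suffices to prove $\OP$ estimates in the following \emph{auxiliary model}: the big atoms and the $\la_\ell$ are deterministic and as in Lemma~\ref{lem:detect}, and the other atoms form an unconditioned copy of $\Pi$. We work in this model until the end of the proof of Proposition~\ref{prop:shape}. Constants may now depend on $\tau$, $\ka$ and $C_1$.
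\end{Rem}

From now on $h_1=h$. The noise that accompanies the $\ell$-th peak is
\begin{equation}\label{nu}
\nu_\ell(t)=\frac{\xi_\ell^{H(t)+1/\al}}{z_\ell}\sum_{(\xi,z)\in\Pi,\ \xi\in\B_\ell}\Big(ze^{it(\xi-\xi_\ell)}a_t(\xi,\xi-\la_\ell)+\bar ze^{-it(\xi+\xi_\ell)}a_t(\xi,-\xi-\la_\ell)\Big).
\end{equation}
The processes $\nu_1,\dots,\nu_m$ are independent and symmetric. Summing over the aliases of each frequency, we get, for any function $g\ge0$,
\begin{equation}\label{fold}
\int_{\B_\ell}\Xi(\xi/N)^\al\,g(|\xi|_N)\,d\xi\le C\int_\R g(v)\,dv.
\end{equation}

\begin{Lem}\label{lem:demod}
We have $\max_{\T}|\nu_\ell|=\OP(\sqrt{\log N}\,(Nh)^{-1/\al})$. For some $\mathfrak c_\ell\in\C$, uniformly in $t\in\T$,
\begin{equation}\label{demod}
L_\ell(t)+i\Theta_\ell(t)=\mathfrak c_\ell+it\xi_\ell-H(t)\log\xi_\ell+\nu_\ell(t)+\OP(\mathfrak e_N),
\end{equation}
where $\mathfrak e_N=h^\rho\log N+N(Nh)^{-\rho}+(Nh)^{-2/\al}\log N$.
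\end{Lem}

\begin{proof}
Since $|z_\ell|\ge cN^{1/\al}$, it follows from \eqref{a2} that the kernels in \eqref{nu} are bounded by
\[
CN^{-1/\al}\,\Xi(\xi/N)\jb{h(|\xi|_N-\la_\ell)}^{-\rho}\one_{\B_\ell}(\xi).
\]
By \eqref{fold}, this function has $L^\al$ norm at most $C(Nh)^{-1/\al}$. Lemma~\ref{lem:max} gives the first assertion.

For the atom $(\xi_\ell,z_\ell)$, Lemma~\ref{lem:alias} gives
\[
\xi_\ell^{H(t)+1/\al}a_t(\xi_\ell,\xi_\ell-\la_\ell)=\int\psi(u)\,e^{i(\xi_\ell-\la_\ell)hu-(H(t+hu)-H(t))\log\xi_\ell}\,du+O\big((Nh)^{-\rho}\big).
\]
Replace $H$ by its Taylor polynomial at $t$, at a cost $O(h^\rho\log N)$. The exponent becomes a polynomial in $u$ of degree less than $\rho$, with no constant term and with coefficients $O(\sqrt h)$. Expand its exponential to order $\lceil2\rho\rceil$ and use the vanishing moments of $\psi$. The integral is thus $1+O(h^\rho\log N)$.

By \eqref{a1}, the other two terms of this atom, and all other big atoms, contribute $O((Nh)^{-\rho})$. Together with \eqref{leak}, this yields
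\[
W_h(t,\la_\ell)=\tfrac12z_\ell e^{it\xi_\ell}\xi_\ell^{-H(t)-1/\al}\Big(1+\nu_\ell(t)+\OP\big(h^\rho\log N+N(Nh)^{-\rho}\big)\Big).
\]
The last factor tends to $1$ uniformly, in probability, and we expand its principal logarithm. Since $\xi_\ell/N\le1$, the resulting phase has increments in $(-\pi,\pi)$. It therefore agrees with $\Theta_\ell$ up to a constant.
\end{proof}

From now on $h=N^{-1/(2+\al)}$, so that $\mathfrak e_N=o(N^{-1/\al})$. The next lemma says that each Fourier coefficient of $\nu_\ell$ is much smaller than $\max|\nu_\ell|$, and depends mainly on a few frequencies. Let $\varrho_\ell(\xi)=\big||\xi|_N-\xi_\ell\big|$.

\begin{Lem}\label{lem:coef}
Let $g$ be a fixed smooth function with compact support in $(0,1)$, and let $|d|\le1/h$. The real and imaginary parts of $N^{-1}\sum_{\T}g(t)e^{i\pi dt}\nu_\ell(t)$ have the form $I(f)$, with
\[
|f(\xi)|\le CN^{-1/\al}\,\Xi(\xi/N)\,\jb{\varrho_\ell(\xi)-\pi|d|}^{-s}\,\one_{\B_\ell}(\xi).
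\]
In particular, by \eqref{fold}, their scales are $O(N^{-1/\al})$.
\end{Lem}

\begin{proof}
On the support of $g$, the function $t\mapsto\xi_\ell^{H(t)+1/\al}a_t(\xi,v)$ is a linear combination of the functions
\[
(\xi/\xi_\ell)^{-H(t+u)-1/\al}\ \xi_\ell^{H(t)-H(t+u)},\qquad0\le u\le h,
\]
and the sum of the moduli of the coefficients is bounded. By interpolation between $C^0$ and $C^\rho$, we have $\|H-H(\cdot+u)\|_{C^s}\le Ch^{1-s/\rho}=o(1/\log N)$. So these functions have $C^s$ norm at most $C\,\Xi(\xi/N)$.

Apply Lemma~\ref{lem:alias}, with $n=N$, to the two terms of \eqref{nu}. One of the numbers $|\xi\pm\xi_\ell|_N$ equals $\varrho_\ell(\xi)$, and it gives the factor $\jb{\varrho_\ell(\xi)-\pi|d|}^{-s}$. The other equals $|\xi|_N+\xi_\ell\ge\ka N$. It gives a factor $O(N^{-s})$, which is no larger up to a constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
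By Lemma~\ref{lem:coef} with $d=0$, both $\M[\nu_\ell]$ and $\M[t\nu_\ell]$ are $\OP(N^{-1/\al})$. The imaginary part of \eqref{demod} then gives $\wh\xi_\ell-\xi_\ell=\OP(N^{-1/\al})$. By Lemma~\ref{lem:alias}, $\M[H]=\mu(H)+O(N^{-\rho})$. Put $\varsigma_N=N^{-1/\al}/\log N$. The real part of \eqref{demod} yields, uniformly on $\T$,
\[
F_\ell(t)=H(t)-\mu(H)-\frac{\re\nu_\ell(t)}{\log\xi_\ell}+\OP(\varsigma_N).
\]
The vectors $(\sqrt{2/N}\sin(\pi dt))_{t\in\T}$, $1\le d<N$, are orthonormal, and the discrete sine coefficients of $\theta$ are $\theta_d+O(N^{-\rho})$. Hence, for $d\le1/h$,
\[
\frac2N\sum_{t\in\T}w(t)F_\ell(t)\sin(\pi dt)=\theta_d+\varsigma_N(Z_{\ell,d}+e_{\ell,d}),\qquad\sum_{\ell,d}e_{\ell,d}^2=\OP(1),
\]
where
\[
Z_{\ell,d}=-\frac{2}{N\varsigma_N\log\xi_\ell}\sum_{t\in\T}w(t)\sin(\pi dt)\re\nu_\ell(t).
\]
Let $X_d=\med_\ell Z_{\ell,d}$. The median is $1$-Lipschitz for the maximum norm, so
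\begin{equation}\label{med}
\wh\theta_d-\theta_d=\varsigma_N(X_d+e_d),\qquad\sum_{d\le1/h}e_d^2=\OP(1).
\end{equation}

We check that Lemma~\ref{lem:key} applies to $(X_d)$. Let $q=\max(q(\be),4/\eta)$, and take $m$ such that $\al(m+1)/2>q$. By Lemma~\ref{lem:coef}, the variables $Z_{1,d},\dots,Z_{m,d}$ are independent and S$\al$S, with bounded scales. If $|X_d|>x$, then at least $(m+1)/2$ of them exceed $x$ in modulus. Thus $\PR(|X_d|>x)\le Cx^{-\al(m+1)/2}$, and $\E|X_d|^q\le C$. By symmetry, $\E X_d=0$.

Let $\Pi_k$ consist of the atoms such that $\xi\in\B_\ell$ and $\lfloor\varrho_\ell(\xi)/\pi\rfloor=k$ for some $\ell$. Define $X_{d,r}$ as $X_d$, but keep in $Z_{\ell,d}$ only the atoms of the $\Pi_k$ with $|k-d|\le r$. The same moment bound holds for $X_{d,r}$. By Lemma~\ref{lem:coef} and \eqref{fold}, the discarded part of each $Z_{\ell,d}$ has scale at most $Cr^{1/\al-s}$. Therefore
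\[
\E\min(1,|X_d-X_{d,r}|)\le\E|X_d-X_{d,r}|^p\le Cr^{-\be},
\]
which is \eqref{ned}.

The uniform norm of a trigonometric polynomial of degree $K$ is at most twice its maximum modulus on a regular grid of $CK$ points. So Lemma~\ref{lem:key}(ii) gives
\[
\Big\|\sum_{d\le K}\chi(d/K)X_d\sin(\pi d\,\cdot)\Big\|_\infty=\OP\big(\sqrt{K\log K}\big).
\]
Moreover $\sum_{d\le K}|e_d|=\OP(\sqrt K)$. By \eqref{jackson}, \eqref{med} and \eqref{tuning},
\[
\|\wh S_N-\theta\|_\infty=\OP\big(K^{-\rho}+\varsigma_N\sqrt{K\log N}\big)=\OP(r_N).
\]
Finally, $\max_{d\le D}|X_d|=\OP(D^{1/q})=\OP(N^{\eta/8})$, which gives the bound on the coefficients. Lemma~\ref{lem:detect} and Remark~\ref{rem:aux} transfer both estimates to the original model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\eta$ from Proposition~\ref{prop:level}. Then take $m$ and $\ka$ from Proposition~\ref{prop:shape}, applied with $\ep/4$.

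(i) The bound on the shape follows at once, since $w=1$ on $J$. Define $G^0$ as $\wh G$, with $\theta_d$ in place of $\wh\theta_d$. This function depends only on $H$ and $\Upsilon$. The sine coefficients of $\de=G^0-\theta$ are at most $\Delta_d$ for $d\le D$, and at most $Cd^{-\rho}$ for $d>D$. As $dN^{-1/\al}\le d^{-\rho}$ exactly when $d\le D$, condition \eqref{delta} holds. Proposition~\ref{prop:level}, applied conditionally on $\Upsilon$, gives
\[
T_N(G^0)=\Psi(\mu(H),\al)+\OP(N^{-1/2}).
\]
On the event of Proposition~\ref{prop:shape}, we have $\wh G=G^0$ unless $\theta_d/\Delta_d+\Upsilon$ is within $N^{-\eta/4}/d$ of an integer for some $d\le D$. This has probability $O(N^{-\eta/4}\log N)$. Since $\Psi^{-1}$ is locally Lipschitz, (i) follows.

(ii) Here $\sqrt N\,r_N\to0$. Let $\ep_N\to0$ so slowly that Proposition~\ref{prop:shape} applies for each $N$, with a constant $C$ such that $C\sqrt N\,r_N\to0$. Then the error on the shape is negligible, and $\PR(\wh G=G^0)\to1$. The second assertion of Proposition~\ref{prop:level} and the delta method give the result.

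(iii) Lemmas~\ref{lem:detect} and~\ref{lem:demod} apply with $h=N^{-1/(1+\al\rho)}$. For this choice,
\[
(Nh)^{-1/\al}=h^\rho=N^{-\rho/(1+\al\rho)},
\]
and $\rho/(1+\al\rho)>1/2$. So the last two terms of \eqref{demod} are $o_{\PR}(N^{-1/2})$, uniformly on $\T$. It follows that $\wh\xi_1-\xi_1$ and $\max_{\T}|F_1-H+\mu(H)|$ are $o_{\PR}(N^{-1/2})$ in the auxiliary model. Interpolation costs $O(1/N)$. We conclude by Remark~\ref{rem:aux} and (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Fix a constant $H_0\in(\underline H,\overline H)$. Put $\ga_0=H_0+1/\al$ and $y_\xi(t)=(e^{it\xi}-1)\xi^{-\ga_0}$. We identify a function of $t$ with the vector of its values at $1/N,\dots,1$.

We may generate the atoms of $\Pi$ as $(\xi_j,R_jg_j)$. Here $\mathcal P=\{(\xi_j,R_j)\}$ is a Poisson process on $(0,\infty)^2$ with intensity proportional to $R^{-1-\al}d\xi\,dR$, and the real and imaginary parts of the $g_j$ are independent standard normal variables. Given $\mathcal P$, the observations are centered Gaussian with covariance $\mathsf A\mathsf A^T$. The columns of $\mathsf A$ are the real and imaginary parts of the vectors $\sigma R_j\xi_j^{H_0-H}y_{\xi_j}$. We write $\mathsf A_0$ and $\Sigma_0=\mathsf A_0\mathsf A_0^T$ when $H=H_0$ and $\sigma=1$.

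A star on a matrix means that each $R_j$ has been replaced by
\[
R_j^*=\min(R_j,1)\,(\xi_j/\jb{\xi_j})^{\ga_0}\le R_j.
\]
Thus $\Sigma_0^*\le\Sigma_0$. For $v\in\C^N$, let $|v|_*^2=\bar v^T(\Sigma_0^*)^{-1}v$. We denote the Hilbert--Schmidt norm by $\|\cdot\|_\HS$.

\begin{Lem}\label{lem:inv}
The matrix $\Sigma_0^*$ is almost surely invertible. Let $k_0=\lceil\ga_0\rceil$, let $g$ be smooth and supported in $[-2,2]$, and let $t_0\in[0,1]$ and $M\ge1$. Then, for all $\xi>0$,
\[
\E\,\big|g(M(\cdot-t_0))\,y_\xi\big|_*^2\le C\|g\|_{C^{k_0}}^2\,q_M(\xi),\qquad q_M(\xi)=\frac{\min(\xi,1)^2}{M}\Big(\frac{M+\min(\xi,N)}{\xi}\Big)^{2\ga_0}.
\]
\end{Lem}

\begin{proof}
We adapt the classical proof of irregular sampling inequalities (see \cite{G}) to a random weight. For $a\in\R^N$, let $F(u)=\sum_ka_k(e^{iuk/N}-1)$. Then $|F|$ is even, and
\[
a^T\Sigma_0^*a=\sum_j\min(R_j,1)^2\jb{\xi_j}^{-2\ga_0}|F(\xi_j)|^2.
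\]
Cut $\R$ into the cells $\mathcal I_l=[l\tau,(l+1)\tau)$, with $\tau\in(0,1)$ to be chosen. For $l\ge0$, take the point of $\mathcal P$ with frequency in $\mathcal I_l$ and largest $R_j$. Call its frequency $u_l$, and put $m_l=\min(R_j,1)$. Define $u_l$ and $m_l$ for $l<0$ by reflection. Since $\PR(m_l<x)=\exp(-c\tau x^{-\al})$ for $x\le1$, we have $\E m_l^{-2}\le C_\tau$. Set
\[
\varpi(u)=\jb u^{-2\ga_0}\inf_{l\in\Z}\,m_l^2\jb{u-u_l}^2.
\]
This weight satisfies
\begin{gather*}
\varpi(u)\le\varpi(u')\jb{u-u'}^{2\ga_0+2},\qquad\varpi(u)\le4\jb u^{-2\ga_0},\qquad\varpi(u_l)\le m_l^2\jb{u_l}^{-2\ga_0},\\
\E\,\varpi(u)^{-1}\le C_\tau\jb u^{2\ga_0}.
\end{gather*}
The last bound follows by replacing a supremum over $l$ by a sum. In particular, $\varpi$ is integrable and almost surely positive.

The function $F$ is bounded and has spectrum in $[0,1]$. So $F'$ is the convolution of $F$ with a fixed Schwartz function. The Cauchy--Schwarz inequality and the first property of $\varpi$ give $\int|F'|^2\varpi\le C\int|F|^2\varpi<\infty$, where $C$ depends only on $\ga_0$. On $\mathcal I_l$ we have $|F|^2\le2|F(u_l)|^2+2\tau\int_{\mathcal I_l}|F'|^2$. Therefore
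\[
\int|F|^2\varpi\le C\tau\sum_l\varpi(u_l)|F(u_l)|^2+C\tau^2\int|F|^2\varpi .
\]
We fix $\tau$ so small that the last term can be absorbed. This gives
\begin{equation}\label{sampling}
\int|F|^2\varpi\le C\,a^T\Sigma_0^*a,
\end{equation}
and $\Sigma_0^*$ is invertible.

Let $v$ be a smooth real function with compact support and $v(0)=0$. Then $\sum_ka_kv(k/N)=(2\pi)^{-1}\int F(u)\wh v(-u)\,du$. By \eqref{sampling} and duality, $|v|_*^2\le C\int|\wh v|^2/\varpi$. Hence
\[
\E|v|_*^2\le C\int\jb u^{2\ga_0}|\wh v(u)|^2du,
\]
and the same holds for complex $v$. Apply this to $v(t)=g(M(t-t_0))(e^{i\xi't}-1)\xi^{-\ga_0}$, where $\xi'\in[-\pi N,\pi N]$ is congruent to $\xi$ modulo $2\pi N$. This function has the required values on the grid, and $|\xi'|\le\min(\xi,\pi N)$. For $0\le k\le k_0$,
\[
\|v^{(k)}\|_2\le C\|g\|_{C^{k_0}}M^{-1/2}\min(\xi,1)\,\xi^{-\ga_0}(M+|\xi'|)^k.
\]
Interpolation between the Sobolev norms of orders $0$ and $k_0$ completes the proof.
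\end{proof}

Adding a point to $\mathcal P$ can only decrease $|\cdot|_*$. Let $(v_\xi)$ be deterministic vectors with $\E|v_\xi|_*^2\le q(\xi)$, and let $f\ge0$. The Mecke formula \cite[Theorem~4.1]{LP} and Jensen's inequality then give
\begin{align}
\E\sum_jf(\xi_j)\min\big(1,R_j^2|v_{\xi_j}|_*^2\big)&\le C\int f(\xi)\,q(\xi)^{\al/2}d\xi,\label{mecke1}\\
\E\sum_j(R_j^*)^2|v_{\xi_j}|_*^2&\le C\int(\xi/\jb\xi)^{2\ga_0}q(\xi)\,d\xi.\label{mecke2}
\end{align}
Both lower bounds now follow from the usual reductions to testing problems \cite{Tsy}. Below, $c_1>0$ is a small constant, on which the constants $C$ do not depend.

\begin{proof}[Proof of \eqref{low2}]
Let $\de=c_1N^{-1/2}$. We compare $(H,\sigma)=(H_0,1)$ with $(H_0+\de,N^\de)$. Let $\Sigma^{(j)}$ be the contribution of the $j$-th point to $\Sigma_0$. The second conditional covariance is $\sum_j(1+\Lambda(\xi_j))\Sigma^{(j)}$, where $\Lambda(\xi)=(\xi/N)^{-2\de}-1$.

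The matrices $P_j=\Sigma_0^{-1/2}\Sigma^{(j)}\Sigma_0^{-1/2}$ are non-negative, have rank at most $2$, and add up to the identity. In particular, $\tr P_j\le\min(2,R_j^2|y_{\xi_j}|_*^2)$ and $\tr(P_jP_k)\ge0$. So the matrix $\mathsf D=\sum_j\Lambda(\xi_j)P_j$ satisfies
\[
\|\mathsf D\|_\HS^2=\sum_{j,k}\Lambda(\xi_j)\Lambda(\xi_k)\tr(P_jP_k)\le\sum_j\Lambda(\xi_j)^2\tr P_j.
\]
Apply Lemma~\ref{lem:inv} with $M=1$, $t_0=0$ and $g=1$ on $[0,1]$. Since $\al\ga_0>1$ and $H_0<1$, \eqref{mecke1} gives
\[
\E\|\mathsf D\|_\HS^2\le C\de^2\int_0^\infty\log^2(\xi/N)\max(1,\xi^{-4\de})\,q_1(\xi)^{\al/2}d\xi\le C\de^2N=Cc_1^2.
\]
If $\|\mathsf D\|_\HS\le1/2$, the Kullback--Leibler divergence between the two conditional laws is
\[
\tfrac12\big(\tr\mathsf D-\log\det(\mathrm{Id}+\mathsf D)\big)\le\tfrac12\|\mathsf D\|_\HS^2.
\]
By Pinsker's inequality, their total variation distance is thus at most $2\|\mathsf D\|_\HS$ in all cases. Averaging over $\mathcal P$, the two laws of the observations are at distance at most $Cc_1\le1/3$. Under one of them, any estimator errs by at least $\de/2$ with probability at least $1/3$.
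\end{proof}

\begin{proof}[Proof of \eqref{low1}]
Let $\varphi$ be smooth and supported in $[-1,1]$, with $0\le\varphi\le1=\varphi(0)$. Take $K$ as in \eqref{tuning}, and let $\de=c_1K^{-\rho}$. Choose $L\ge cK$ points $t_1,\dots,t_L\in J$ at mutual distances at least $2/K$, and set
\[
H_l=H_0+\de\,\varphi(K(\cdot-t_l)),\qquad1\le l\le L.
\]
For small $c_1$, these functions belong to $\Hc$. They are $\de$-separated for $\|\cdot\|_J$. Their shapes are $\de/2$-separated, because $\mu(H_l)=H_0+O(\de/K)$. It is therefore enough to show that every rule $\wh l$ for guessing $l$ succeeds with average probability at most $2/3$.

Write $\mathsf A_l=\mathsf A_0+\mathsf E$ and $\Sigma_l=\mathsf A_l\mathsf A_l^T$ for the matrices attached to $H_l$. The columns of $\mathsf E$ are the real and imaginary parts of $R_jv_{\xi_j}$, where
\[
v_\xi=g_\xi(K(\cdot-t_l))\,y_\xi,\qquad g_\xi=\xi^{-\de\varphi}-1.
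\]
Since $\varphi\ge0$, for any fixed $\upsilon>0$ we have $\|g_\xi\|_{C^{k_0}}\le C\de\log N\max(1,\xi^{-\upsilon},(\xi/N)^\upsilon)$. Lemma~\ref{lem:inv} gives $\E|v_\xi|_*^2\le q(\xi):=C\|g_\xi\|^2_{C^{k_0}}q_K(\xi)$. By \eqref{tuning},
\[
\de^2K^{-1}\log^2N\le Cc_1^2N^{-2/\al}\log N.
\]
Also $K^{2\ga_0}\le N^{2/\al-c}$, because $\rho>\ga_0-1/2$. Taking $\upsilon$ small, we obtain
\begin{align}
\int q^{\al/2}d\xi&\le C\big(c_1^2N^{-2/\al}\log N\big)^{\al/2}(K^{\al\ga_0}+N)\le C(c_1^2\log N)^{\al/2},\label{int1}\\
\int(\xi/\jb\xi)^{2\ga_0}q\,d\xi&\le Cc_1^2N^{-2/\al}\log N\,(K^{2\ga_0}+N)=o(1).\label{int2}
\end{align}
Consider the event, depending only on $\mathcal P$,
\[
\Omega_l=\Big\{\|(\Sigma_0^*)^{-1/2}\mathsf E\|_\HS^2\le c_1\log N\Big\}\cap\Big\{\|(\Sigma_0^*)^{-1/2}\mathsf E^*\|_\HS\le\tfrac12\Big\}.
\]
If the first condition fails, then $\sum_j\min(1,R_j^2|v_{\xi_j}|_*^2/(c_1\log N))\ge1$. By Markov's inequality and \eqref{mecke1}--\eqref{int2}, we get $\PR(\Omega_l^c)\le Cc_1^{\al/2}+o(1)$.

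On $\Omega_l$ we have $|a^T\mathsf E^*|\le\frac12|a^T\mathsf A_0^*|$ for all $a\in\R^N$. Hence $\Sigma_l\ge\Sigma_l^*\ge\Sigma_0^*/4$. Let $\mathcal K_l$ be the Kullback--Leibler divergence of $\mathcal N(0,\Sigma_l)$ from $Q=\mathcal N(0,\Sigma_0)$. Bounding it by the symmetrized divergence gives
\[
2\mathcal K_l\le\tr\big(\Sigma_0^{-1}\Sigma_l+\Sigma_l^{-1}\Sigma_0-2\,\mathrm{Id}\big)=\big\|\Sigma_0^{-1/2}(\Sigma_l-\Sigma_0)\Sigma_l^{-1/2}\big\|_\HS^2.
\]
Now $\Sigma_l-\Sigma_0=\mathsf E\mathsf A_l^T+\mathsf A_0\mathsf E^T$, and both $\Sigma_0^{-1/2}\mathsf A_0$ and $\Sigma_l^{-1/2}\mathsf A_l$ have operator norm $1$. Thus, on $\Omega_l$,
\[
2\mathcal K_l\le\big(\|\Sigma_0^{-1/2}\mathsf E\|_\HS+\|\Sigma_l^{-1/2}\mathsf E\|_\HS\big)^2\le9c_1\log N.
\]
Given $\mathcal P$, we have $Q(\wh l=l)\le L^{-1/2}$ for all but at most $L^{1/2}$ indices $l$. For an index with this property, the data processing inequality bounds the conditional probability of $\{\wh l=l\}$ under $H_l$ by $(\mathcal K_l+\log2)/\log L^{1/2}$. Since $\log L\ge c\log N$, averaging over $l$ and $\mathcal P$ gives
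\[
\frac1L\sum_{l=1}^L\PR_{H_l}(\wh l=l)\le Cc_1+Cc_1^{\al/2}+o(1).
\]
This is at most $2/3$ when $c_1$ is small.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} A.~Ayache, \emph{Harmonizable fractional stable motion: asymptotically normal estimators for both parameters}, Electron. J. Stat. \textbf{18} (2024).
\bibitem{AH} A.~Ayache and J.~Hamonier, \emph{Uniformly and strongly consistent estimation for the Hurst function of a Linear Multifractional Stable Motion}, Bernoulli \textbf{23} (2017); arXiv:1407.3395.
\bibitem{AL} A.~Ayache and C.~Louckx, \emph{Harmonizable multifractional stable field: sharp results on sample path behavior}, Stochastic Process. Appl. (2025).
\bibitem{BS} J.-M.~Bardet and D.~Surgailis, \emph{Nonparametric estimation of the local Hurst function of multifractional Gaussian processes}, Stochastic Process. Appl. \textbf{123} (2013).
\bibitem{BP} A.~Basse-O'Connor and M.~Podolskij, \emph{Asymptotic theory for quadratic variation of harmonizable fractional stable processes}, arXiv:2302.14034.
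\bibitem{BJR} A.~Benassi, S.~Jaffard and D.~Roux, \emph{Elliptic Gaussian random processes}, Rev. Mat. Iberoamericana \textbf{13} (1997).
\bibitem{BGT} C.~Bingham, M.~D.~Godfrey and J.~W.~Tukey, \emph{Modern techniques of power spectrum estimation}, IEEE Trans. Audio Electroacoust. \textbf{15} (1967).
\bibitem{CM} S.~Cambanis and M.~Maejima, \emph{Two classes of self-similar stable processes with stationary increments}, Stochastic Process. Appl. \textbf{32} (1989).
\bibitem{Dang} T.~T.~N.~Dang, \emph{Estimation of the multifractional function and the stability index of linear multifractional stable processes}, ESAIM Probab. Stat. \textbf{24} (2020).
\bibitem{DS} M.~Dozzi and G.~Shevchenko, \emph{Real harmonizable multifractional stable process and its local properties}, Stochastic Process. Appl. \textbf{121} (2011).
\bibitem{G} K.~Gr\"ochenig, \emph{Reconstruction algorithms in irregular sampling}, Math. Comp. \textbf{59} (1992).
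\bibitem{HS1} L.~V.~Hoang and E.~Spodarev, \emph{Non-ergodic statistics and spectral density estimation for stationary real harmonizable symmetric $\al$-stable processes}, arXiv:2209.04315.
\bibitem{HS2} L.~V.~Hoang and E.~Spodarev, \emph{Non-ergodic inference for stationary-increment harmonizable stable processes}, arXiv:2408.09950.
\bibitem{ILPS} R.~Impagliazzo, R.~Lei, T.~Pitassi and J.~Sorrell, \emph{Reproducibility in learning}, Proc. 54th ACM Symposium on Theory of Computing (2022).
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{MC} E.~Masry and S.~Cambanis, \emph{Spectral density estimation for stationary stable processes}, Stochastic Process. Appl. \textbf{18} (1984).
\bibitem{MW} F.~Mies and B.~Wilkens, \emph{Rough Hurst function estimation}, arXiv:2511.10103.
\bibitem{PLV} R.~F.~Peltier and J.~L\'evy V\'ehel, \emph{Multifractional Brownian motion: definition and preliminary results}, INRIA Research Report 2645 (1995).
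\bibitem{ST} G.~Samorodnitsky and M.~S.~Taqqu, \emph{Stable Non-Gaussian Random Processes}, Chapman and Hall, 1994.
\bibitem{SH} J.~Shen and T.~Hsing, \emph{Hurst function estimation}, Ann. Statist. \textbf{48} (2020).
\bibitem{Tsy} A.~B.~Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\end{thebibliography}
\end{document}
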